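\documentclass{amsart}
\usepackage{amssymb}

\title{A Short Proof of the Caviglia--Kummini Theorem on Projective Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\projdim}{pd}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propn}[thm]{Proposition}

\begin{document}

\begin{abstract}
Caviglia and Kummini constructed ideals, generated by monomials and
binomials, whose projective dimension is exponential in the number of terms
of their generators. Their main theorem says that the quotients by these
ideals have depth zero. We prove it, over all fields at once, by adding up
certain coefficients of a polynomial and applying the pigeonhole principle.
The proof uses no Gr\"obner bases, no differential operators and no
reduction to characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

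Let $I$ be a homogeneous ideal in a polynomial ring $R$ over a field $k$.
How large can $\projdim R/I$ be if the generators of $I$ are simple, but the
number of variables is unrestricted? Stillman asked for a bound in terms of
the number and the degrees of the generators, and Ananyan and
Hochster~\cite{AH} proved that one exists.

Huneke proposed counting terms instead. The monomials occurring in a minimal
generating set of $I$ form a \emph{monomial support} of $I$. For a monomial
ideal with $N$ generators, the Taylor resolution gives $\projdim R/I\leq N$,
and Huneke asked whether the size of a monomial support is always an upper
bound. Caviglia and Kummini~\cite{CK} showed that it is not. For all
$n,d\geq 2$ they found an ideal in $n^d$ variables whose generators have
$2(n-1)(d-1)+n$ terms in total and whose quotient has depth zero, hence
projective dimension $n^d$. Other families of large projective dimension
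were later obtained by McCullough~\cite{McC} and by Beder et
al.~\cite{BMNSSS}, again by exhibiting a socle element.

The only proof of the Caviglia--Kummini theorem known to us is the original
one. It names a monomial $s$ and checks quickly that every variable
multiplies $s$ into $I$. The work lies in showing that $s\notin I$. For
this, the authors pass to characteristic zero by means of Gr\"obner bases
and write down a polynomial $F$, a sum over tableaux of non-negative
integers with products of inverse factorials as coefficients. They then
differentiate $F$, determine which tableaux survive and reindex the
resulting sums, to find that $I$ annihilates $F$ while $s$ does not.

In Sec.~\ref{sec:main} we replace this part of the argument. We use the
tableaux as exponents of the monomials occurring in the binomial generators,
and we allow their entries to be \emph{negative}. The Laurent monomials so
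obtained form a coset of a group, and for this reason alone the sum of the
corresponding coefficients vanishes on every multiple of a binomial
generator. The monomial generators are then handled by one observation:
among $n$ integers with sum $n-1$, some integer is at most zero.

The ideal, the element $s$ and the verification that the variables multiply
$s$ into $I$ are taken from~\cite{CK}. So are the row sums of the tableaux,
and the non-negative case of the observation just made. Sorting monomials
into classes according to binomial relations is a standard technique;
see~\cite{ES} and~\cite[Sec.~2]{DMM}. No result from these papers is used in
the proofs below.

\section{The Main Example}\label{sec:main}

Fix a field $k$ and integers $d\geq 1$ and $n_1,\dots,n_d\geq 2$. Let $R$ be
the polynomial ring over $k$ in the variables $x_\nu$, where
$\nu=(\nu_1,\dots,\nu_d)$ and $1\leq\nu_i\leq n_i$, and let $\mathfrak m$ be
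the ideal generated by the variables. The \emph{slices} of this array of
variables are the squarefree monomials
\[
s_{ij}:=\prod_{\nu\,:\,\nu_i=j}x_\nu,
\qquad 1\leq i\leq d,\quad 1\leq j\leq n_i.
\]
The ideal of Caviglia and Kummini is the homogeneous ideal
\begin{equation}\label{eqn:ideal}
I:=(s_{i1}-s_{ij} : 1\leq i<d,\ 2\leq j\leq n_i)
+(s_{dj} : 1\leq j\leq n_d).
\end{equation}
(They take $d\geq2$. We also allow $d=1$, where $I=\mathfrak m$ and the
products over $i<d$ below are empty.)

\begin{propn}[Caviglia--Kummini]\label{prop:main}
The ring $R/I$ has depth zero.
\end{propn}

\begin{proof}
Let $s:=\prod_{i<d}\prod_{j\neq 1}s_{ij}$. It suffices to show that
$\mathfrak m s\subseteq I$ and $s\notin I$, for then $\mathfrak m=(I:s)$ is
an associated prime of $R/I$.

Fix a variable $x_\nu$. For each $i<d$ the slices $s_{i1},\dots,s_{in_i}$
are congruent modulo $I$, so $s$ is congruent to
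$u:=\prod_{i<d}\prod_{j\neq\nu_i}s_{ij}$. A variable $x_\mu\neq x_\nu$ of
the slice $s_{d\nu_d}$ has $\mu_i\neq\nu_i$ for some $i<d$, and therefore
divides $u$. Thus $s_{d\nu_d}$ divides $x_\nu u$, and $x_\nu s\in I$.

Now let $M$ be the set of Laurent monomials of the form
\begin{equation}\label{eqn:class}
\prod_{i<d}\prod_{j=1}^{n_i}s_{ij}^{\,a_{ij}},
\qquad a_{ij}\in\mathbb Z,\quad
a_{i1}+\dots+a_{in_i}=n_i-1\ \text{ for each } i<d.
\end{equation}
For $f\in R$, let $\lambda(f)\in k$ be the sum of the coefficients in $f$ of
the monomials belonging to $M$. Since $s\in M$, we have $\lambda(s)=1$. We
show that $\lambda(I)=0$, which gives $s\notin I$. As $\lambda$ is
$k$-linear, we need only consider a generator of $I$ times a monomial
$w\in R$.

Let $i<d$. Multiplying \eqref{eqn:class} by $s_{ij}/s_{i1}$ or by its
inverse does not change the sums of the exponents. So $ws_{i1}\in M$ if and
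only if $ws_{ij}\in M$, and $\lambda(w(s_{i1}-s_{ij}))=0$.

Finally, let $1\leq j\leq n_d$ and take any element \eqref{eqn:class} of
$M$. For each $i<d$ the $n_i$ integers $a_{i1},\dots,a_{in_i}$ have sum less
than $n_i$, so we can choose $\nu_i$ with $a_{i\nu_i}\leq 0$. Put $\nu_d=j$.
The exponent of $x_\nu$ in our element is $\sum_{i<d}a_{i\nu_i}\leq 0$,
whereas its exponent in $ws_{dj}$ is positive. So $ws_{dj}\notin M$, and
$\lambda(ws_{dj})=0$.
\end{proof}

For a nonzero finitely generated graded $R$-module, projective dimension and
depth add up to the number of variables. This is the graded form of the
Auslander--Buchsbaum formula~\cite[Theorem~19.9]{Eis}, and it gives:

\begin{cor}\label{cor:pd}
The projective dimension of $R/I$ is $n_1\cdots n_d$. \qed
\end{cor}

We remark that in characteristic zero $\lambda(f)$ is the constant term of
the result of applying $f$, as a differential operator, to the polynomial
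$F$ of~\cite{CK}. So the two proofs detect $s$ by the same functional. The
saving comes from describing it by the coset $M$: we never have to find out
which members of $M$ lie in $R$, or which of those are divisible by a given
slice $s_{ij}$ with $i<d$.

To return to Huneke's question, we check that the generators in
\eqref{eqn:ideal} are minimal. Since every $n_i\geq2$, no slice divides
another. Each term of an element of $\mathfrak mI$ is a proper multiple of a
slice, and so is not itself a slice. On the other hand, each generator
involves a slice that occurs in no other generator. Hence no nontrivial
$k$-linear combination of the generators lies in $\mathfrak mI$, as
required. Counted with multiplicity, the resulting monomial support has size
\[
2(n_1-1)+\dots+2(n_{d-1}-1)+n_d .
\]

\begin{cor}
For every field $k$ and every $N\geq 2$, some homogeneous ideal $I$ in a
polynomial ring $R$ over $k$ has a monomial support of size $N$, counted with
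multiplicity, and satisfies $\projdim R/I\geq 2^{N/2}$.
\end{cor}

\begin{proof}
Take $d=\lfloor N/2\rfloor$, $n_1=\dots=n_{d-1}=2$ and
$n_d=N-2(d-1)\in\{2,3\}$. The support has size $N$. By
Corollary~\ref{cor:pd}, the projective dimension is $2^{N/2}$ when $N$ is
even, and $3\cdot2^{(N-3)/2}>2^{N/2}$ when $N$ is odd.
\end{proof}

The even case is the choice made in~\cite{CK}. The value $N=1$ must be
excluded, since the quotient by a principal ideal has projective dimension
at most one.

\end{document}
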